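% Claude. Autonomous unpublished manuscript
\input amstex\documentstyle{amsppt}
\topmatter
\title Fundamental domains in ramified affine Springer fibres\endtitle
\endtopmatter
\document

\define\e{\epsilon}
\define\CC{\bold C}
\define\tX{\tilde X}
\define\tO{\tilde\Omega}
\define\tP{\tilde\Phi}
\define\fg{\frak g}
\define\fm{\frak m}
\define\fp{\frak p}
\define\fc{\frak c}
\define\fk{\frak k}
\define\ad{\operatorname{ad}}
\define\Ad{\operatorname{Ad}}
\define\rk{\operatorname{rk}}
\define\gr{\operatorname{gr}}
\define\Fil{\operatorname{Fil}}

Fix a simply connected semisimple group $G$ over $\CC$, with centre $Z_G$ and Lie algebra $\fg$. Fix also a Borel subgroup $B$, with maximal torus $T$ and unipotent radical $U$. We write $W$ for the Weyl group and put $\nu=\dim U$. Let $A=\CC[[\e]]$, $F=\CC((\e))$, and let $v$ be the valuation of $\bar F$ with $v(\e)=1$. The symbol $\rk$ stands for the $F$-rank, and $[V]$ for the set of irreducible components of $V$.

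Throughout, $\xi\in\fg(F)$ is regular semisimple and topologically nilpotent. Its centralizer is a maximal torus $T_\xi$ over $F$. The numbers $v(\alpha(\xi))$, for the roots $\alpha$ of $T_\xi$, are the {\it root valuations} of $\xi$. Let $\tX$ be the set of Iwahori subalgebras of $\fg(F)$ and let $\tX_\xi=\{I\in\tX;\xi\in I\}$. By \cite{KL} and \cite{Be}, $\tX_\xi$ has pure dimension
$$b_\xi=\tfrac12\Bigl(\sum_\alpha v(\alpha(\xi))-\rk G+\rk T_\xi\Bigr).\tag a$$
The group $Z=T_\xi(F)$ acts on $\tX_\xi$. Let $Z^0$ be its identity component and let $\Lambda_\xi=Z/Z^0Z_G$.

If $\xi=\e h$ with $h$ regular in $\text{Lie}\,T$, then $\Lambda_\xi$ is the coroot lattice. In this case Lusztig \cite{L2} found a fundamental domain in $\tX_\xi$ isomorphic to a fibre $\frak S$ of the Steinberg variety. It is a union of $|W|$ copies of $\CC^\nu$, and it yields a bijection $W\times\Lambda_\xi\to[\tX_\xi]$. Boixeda Alvarez and Hoang \cite{BH} extended his construction to the attracting sets of the split part of $T_\xi$; for any split $\xi$ this gives the domain $\frak S\times\CC^{b_\xi-\nu}$. Both arguments rest on the split part of $T_\xi$, which is trivial when $\xi$ is elliptic.

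For deep ramified elements the number of $Z$-orbits on $[\tX_\xi]$ is known. Tsai \cite{T2} showed by orbital integrals that it is $|W|$ when all root valuations exceed $1$. Yun \cite{Y} allowed the value $1$ and identified the corresponding representation of $W$. In type $A$ the orbits are counted for all $\xi$ in \cite{KT}, \cite{Y}.

Our first theorem constructs the fundamental domain, and the components themselves, with no assumption on the ramification.

\proclaim{Theorem A} Suppose that all root valuations of $\xi$ are $\ge1$. There are locally closed, $Z^0$-stable subvarieties $\tO_w$ $(w\in W)$ of $\tX_\xi$, each isomorphic to $\CC^{b_\xi}$, with the following properties. The translates $\tO_{w,t}=t\tO_w$ $(w\in W,t\in\Lambda_\xi)$ are pairwise disjoint, and $(w,t)\mapsto\overline{\tO_{w,t}}$ is a bijection $W\times\Lambda_\xi\to[\tX_\xi]$.
\endproclaim

Thus $\tO=\bigsqcup_w\tO_w$ is a fundamental domain for $\Lambda_\xi$ in a dense subset of $\tX_\xi$. For split $\xi$ this subset is all of $\tX_\xi$, and $\tO$ is the domain of \cite{L2}, \cite{BH}. The theorem shows that every component is rational and that $\Lambda_\xi$ acts freely on $[\tX_\xi]$. If $\xi$ is elliptic, of type $w_\xi\in W$, there are therefore exactly $|W|\det(1-w_\xi)/|Z_G|$ components.

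The translates need not cover $\tX_\xi$: for $SL_2$ and root valuation $3/2$, the fibre consists of two projective lines meeting in a point. The hypothesis cannot be dropped: for root valuation $1/2$ the fibre is a point, and the appendix to \cite{KL} exhibits a non-rational component for $Sp_6$.

Now let $\xi$ be arbitrary. Expand it as $\sum_{r>0}\e^rh_r$, with $r$ rational and $h_r\in X_*(T_\xi)\otimes\CC$, and put
$$\sigma=\sum_{r<1}\e^rh_r\in\fg(F).$$
Let $S$ be a maximal split torus of the centralizer of $\sigma$. Its centralizer $H$ in $G$ is a Levi subgroup, with Weyl group $W_H$. In $\text{Lie}\,H$ the element $\sigma$ is regular semisimple and elliptic, with all root valuations $<1$. Let $T_0$ be its centralizer in $H$, and let $\tX^H_\sigma$ be its affine Springer fibre in the affine flag variety $\tX^H$ of $H$.

\proclaim{Theorem B} For every $\xi$ there is a bijection
$$Z\backslash[\tX_\xi]\longleftrightarrow(W_H\backslash W)\times\bigl(T_0(F)\backslash[\tX^H_\sigma]\bigr).$$
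\endproclaim

The statement behind this is geometric (Sections 8, 9). A dense subset of $\tX_\xi$ is a disjoint union of homogeneous bundles over orbits of $Z$. Up to affine bundles, their fibres do not depend on the terms of $\xi$ of order $>1$. Section 13 gives the corresponding result for the representation of $W$. We do not enumerate the components for the elliptic elements $\sigma$ themselves. For a given $G$, these form finitely many finite dimensional families.

In place of the contraction by a split torus we use the nearest point projection onto a convex subset of the building. Several ideas come from earlier work. Lemma 6 is in the spirit of Kempf's theory of instability \cite{Ke}. The affine bundles of Sections 9 and 11 are modelled on \cite{GKM}. A different stratification by means of twisted Levi subgroups appears in \cite{T1}. For $\xi=\e h$, the alcoves of the fundamental box were used to describe components in \cite{BA}. The symplectic form in Lemma 4 is related to the one in \cite{BBMY}.

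\subhead 2\endsubhead
An {\it affine bundle} is a torsor under a vector bundle, and a {\it tower} is a finite composition of affine bundles. A tower induces a bijection on irreducible components. A tower over an affine space is an affine space, by the theorem of Quillen and Suslin.

A {\it twisted Levi subgroup} is an $F$-subgroup $M$ of $G$ which becomes a Levi subgroup over $\bar F$. We write $\fm\subset\fg(F)$ for its Lie algebra. By Steinberg's theorem $M$ is quasi-split, and $H^1(F,T')=0$ for every $F$-torus $T'$.

Let $\Cal I$ be the building of $G(F)$, with the complete CAT(0) metric given by the Killing form. The enlarged building $\Cal I_M$ of $M$ is a closed convex subset of $\Cal I$. For $z\in\Cal I_M$ let $M_z$ be the parahoric subgroup and $M_z^+$ its pro-unipotent radical. Let $v_z$ be the valuation on $\fg(F)$ given by the Moy--Prasad filtration at $z$. When $z$ is understood and $V\subset\fg(F)$ is a subspace, we put
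$$V_s=\{\eta\in V;v_z(\eta)\ge s\},\quad V_{s+}=\{\eta\in V;v_z(\eta)>s\},\quad\gr_sV=V_s/V_{s+},$$
and we abbreviate $\fg(F)_s$ to $\fg_s$. The {\it symbol} of $\eta\ne0$ is its image in $\gr_{v_z(\eta)}$.

We use the following standard facts. They are read off from the root decomposition over a splitting field, followed by tame descent \cite{KP}.

(a) Let $(\eta,\eta')$ be the constant term of the Killing form. For $z\in\Cal I_M$, the annihilator of $\fm_s$ in $\fm$ is $\fm_{(-s)+}$.

(b) Identify $\gr_s$ with $\gr_{s+1}$ by means of $\e$. Then the spaces $\gr_s\fg$ form an $\bold R/\bold Z$-graded Lie algebra $\frak G_z$ isomorphic to $\fg$. The spaces $\gr_s\fm$ form a Levi subalgebra $\frak M_z$ of it. Its part $\gr_0\fm$ is the Lie algebra of $M_z/M_z^+$, of rank $\rk M$.

(c) A germ $\lambda$ of a geodesic issuing from $z$ defines a filtration of $\frak G_z$. In any apartment containing the germ, $\Fil^a_\lambda$ is the sum of the weight spaces with $\alpha(\lambda)\ge a$. Two germs lie in a common apartment, and their scalar product is
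$$\langle\lambda,\mu\rangle=\sum_{a,a'}aa'\dim\gr^a_\lambda\gr^{a'}_\mu\frak G_z.$$

(d) Let $\lambda$ be the germ of $[z,y]$. If $v_z(\eta)<v_y(\eta)$, then the symbol of $\eta$ at $z$ lies in $\Fil^{>0}_\lambda$. In particular it is nilpotent.

Let $X$ be the set of $G(F)$-conjugates $L'$ of $A\otimes\fg$. We identify $L'$ with the corresponding vertex of $\Cal I$. Let $\pi:\tX\to X$ be the projection.

The next lemma is essentially \cite{KL, \S5}.

\proclaim{Lemma 3} Let $Q=HN\supset B$ be a parabolic subgroup with Levi subgroup $H\supset T$, and suppose that $\xi\in(\text{\rm Lie}\,H)(F)$. Then $\tX_\xi$ is a disjoint union of $Z$-stable subsets indexed by $W_H\backslash W$, each of which maps equivariantly onto $\tX^H_\xi$. Over each connected component of $\tX^H$, such a subset is locally closed and the map is a tower of rank $b_\xi-\dim\tX^H_\xi$.
\endproclaim

We intersect $\tX_\xi$ with the $Q(F)$-orbits on $\tX$. These are indexed by $W_H\backslash W$, and each maps to $\tX^H$ with the $N(F)$-orbits as fibres. Take a $T$-stable point $I$ of an orbit, lying over the base point of $\tX^H$. Grade $\text{Lie}\,N=\bigoplus_{j>0}\frak n_j$ by a central cocharacter of $H$, and put $V_j=I\cap\frak n_j(F)$.

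Consider the point of $\tX^H_\xi$ given by $g\in H(F)$, and put $\xi'=\Ad(g^{-1})\xi$. We must solve $\Ad(n^{-1})\xi'\in I$ for $n\in N(F)$ modulo the stabilizer of $I$. Once this is done in degrees $<j$, the condition in degree $j$ has the form $[\xi',\zeta]+c\in V_j$, with unknown $\zeta\in\frak n_j(F)/V_j$. The solutions form a torsor under $\ad(\xi')^{-1}V_j/V_j$. This space has dimension $v(\det(\ad\xi|\frak n_j(F)))$, which is independent of $g$. By 1(a) these dimensions add up to $b_\xi-\dim\tX^H_\xi$. The lemma follows.

\medpagebreak

For the next lemma let $G'$ be a twisted Levi subgroup, with Lie algebra $\fg'$. Let $\sigma'\in\fg'$ be semisimple and topologically nilpotent, with centralizer $M$ in $G'$. We have $\fg'=\fm\oplus\bigoplus_{r>0}\fg^r$, where $\ad\sigma'$ has eigenvalues of valuation $r$ on $\fg^r$. Put $D=\sum_rr\dim\fg^r$.

Let $c$ be a positive integer such that $\fg^r=0$ for $r>c$. Let $z\in\Cal I_M$, and let $\tau\in\fm_c$ have nilpotent image $\bar\tau$ in $\gr_c\fm$. Let $\rho$ be the rank of $\ad\bar\tau$ on $\bigoplus_{-c<s<0}\gr_s\fm$. Put $\xi'=\sigma'+\tau$.

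\proclaim{Lemma 4} Let $I$ be an Iwahori subalgebra of $\fg'$ containing $\xi'$. Assume that

$(*)$ no $\eta\in I$ with $v_z(\eta)<0$ has a symbol which lies in $\frak M_z$ and commutes with $\bar\tau$.

Then the variety of $G'_z$-conjugates of $I$ containing $\xi'$ has, at $I$, dimension at most
$$\tfrac12(D-\rk G'+\dim\gr_0\fm+\rho).$$
\endproclaim

The summands $\fm,\fg^r$ are mutually orthogonal and stable under $\ad\fm$. The value $v_z(\eta)$ is the minimum of $v_z$ on the components $\eta^\fm,\eta^r$ of $\eta$. Since $\tau$ commutes with $\sigma'$ and $\bar\tau$ is nilpotent, we have

(a) $\ad\xi'$ maps $\fg^r_s$ bijectively onto $\fg^r_{s+r}$, for all $s$.

Put $\fp=\fg'_0$ and $\fp^+=\fg'_{0+}$, and let $I^+$ be the annihilator of $I$ in $\fg'$. Then $\xi'\in\fp^+$. Being topologically nilpotent, $\xi'$ lies in $I^+$ as soon as it lies in $I$. So our variety is the zero set of a section of a homogeneous vector bundle on the orbit. Its tangent space at $I$ is contained in the kernel of
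$$\ad\xi':\fp/(\fp\cap I)\to\fp^+/(\fp^+\cap I^+).$$
We have $\fp^+\cap I=\fp^+\cap I^+$, and $\fp\cap I$ maps onto a Borel subalgebra of $\fp/\fp^+$. Hence the dimension of the source exceeds that of the target by $\frac12(\dim\gr_0\fg'-\rk G')$. By 2(a), the dual of the cokernel is the image $E$ of $\{\eta\in I;[\xi',\eta]\in\fp^+\}$ in $\fg'/\fp$. It remains to bound $\dim E$.

Let $\eta\in I$ satisfy $[\xi',\eta]\in\fp^+$. By (a), $v_z(\eta^r)>-r\ge-c$. If $v_z(\eta^\fm)\le-c$, the symbol of $\eta$ is that of $\eta^\fm$ and it commutes with $\bar\tau$. This is excluded by $(*)$. Hence $E$ is contained in
$$V=\fm_{(-c)+}/\fm_0\oplus\bigoplus_r\fg^r_{(-r)+}/\fg^r_0.$$
The alternating form $\omega(\eta,\eta')=(\xi',[\eta,\eta'])$ is well defined on $V$. It vanishes on $E$, because $\xi'\in I^+$.

Filter $V$ by giving $\gr_s\fm$ the weight $s+c/2$ and $\gr_s\fg^r$ the weight $s+r/2$. Then $\omega(\eta,\eta')=0$ whenever the weights of $\eta,\eta'$ have positive sum. Thus $\omega$ induces a form on $\gr V$ for which $\gr E$ is isotropic. By (a), the radical of this form is the kernel of $\ad\bar\tau$ on the part of $\gr V$ coming from $\fm$.

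Suppose that $\eta\in I$ represents an element of $E$ whose leading term is a nonzero element of this radical. Put $s=v_z(\eta^\fm)<0$. Each $\eta^r$ either lies in $\fp$ or satisfies $v_z(\eta^r)>s+(c-r)/2\ge s$. So once more the symbol of $\eta$ is that of $\eta^\fm$, contrary to $(*)$. Therefore $\gr E$ meets the radical trivially, and $2\dim E$ is at most the rank of the form.

By (a), $\dim\fg^r_{(-r)+}/\fg^r_{0+}=r\dim\fg^r$. So this rank equals $D-\dim\gr_0\fg'+\dim\gr_0\fm+\rho$, and the lemma is proved.

\subhead 5\endsubhead
Until the end of Section 9 we fix a semisimple, topologically nilpotent $\sigma_1\in\fg(F)$ such that all nonzero eigenvalues of $\ad\sigma_1$ have valuation $\le1$. Let $M$ be its centralizer, and let $\fg^r,D$ be as above for $G'=G$, $\sigma'=\sigma_1$. We consider the elements
$$\xi=\sigma_1+\e\gamma,$$
where $\gamma\in\fm$ is topologically nilpotent and regular semisimple in $\fm$. Every $\xi$ has this form, with $\sigma_1=\sigma+\e h_1$. Note that $T_\xi\subset M$. Let $2\nu_M$ be the number of roots of $M$, and put
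$$\delta=\tfrac12\Bigl(\sum_{\alpha\text{ root of }M}v(\alpha(\gamma))-\rk M+\rk T_\xi\Bigr),\qquad m=\tfrac12(D-\rk G+\rk M)+\nu_M.$$
By 1(a) we have $b_\xi=\delta+m$. The number $m$ does not depend on $\gamma$.

Apply Lemma 4 to $G'=M$, $\sigma'=\gamma$, $\tau=0$ and a point of $\Cal I_{T_\xi}$. The centralizer of $\sigma'$ is now a torus, so $(*)$ holds by 2(d). There are only countably many orbits to consider, and we obtain:

(a) {\it the affine Springer fibre of $\gamma$ in the affine flag variety of $M$ has dimension $\le\delta$.}

The set
$$\Cal C=\{z\in\Cal I_M;v_z(\gamma)\ge0\}$$
is nonempty, closed, convex and $Z$-stable. For $z\in\Cal C$ let $e_z$ be the image of $\gamma$ in $\gr_0\fm$; it is nilpotent. A germ $\mu$ at $z$ in $\Cal I_M$ points into $\Cal C$ exactly when $e_z\in\Fil^0_\mu$.

For $L'\in X$ let $p(L')$ be the point of $\Cal C$ nearest to $L'$. The map $p$ is $Z$-equivariant. Its values are rational points, since $\Cal C$ is a union of rational polytopes. Let $z\in\Cal C$ and let $\lambda$ be the germ of $[z,L']$. By the first variation formula, $p(L')=z$ if and only if

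(b) {\it $\langle\lambda,\mu\rangle\le0$ for every germ $\mu$ at $z$ in $\Cal I_M$ such that $e_z\in\Fil^0_\mu$.}

\proclaim{Lemma 6} Let $z=p(L')$. No $\eta\in L'$ with $v_z(\eta)<0$ has a symbol which lies in $\frak M_z$ and commutes with $e_z$.
\endproclaim

Suppose that $\bar\eta$ is such a symbol. By 2(d) it is nilpotent and lies in $\Fil_\lambda^{>0}$. The graded Jacobson--Morozov theorem extends it to an $\frak{sl}_2$-triple in $\frak M_z$ whose semisimple element lies in $\gr_0\fm$. This element lifts to a real cocharacter of a maximal split torus of $M$ whose apartment contains $z$. So it defines a germ $\mu$ in $\Cal I_M$. As $e_z$ commutes with $\bar\eta$, we have $e_z\in\Fil^0_\mu$.

Let $d_k=\sum_aa\dim\gr^a_\lambda\gr^k_\mu\frak G_z$. For $k>0$, the map $\ad(\bar\eta)^k:\gr^{-k}_\mu\to\gr^k_\mu$ is bijective and strictly raises the filtration induced by $\Fil_\lambda$. Hence $d_k>d_{-k}$ whenever $\gr^k_\mu\ne0$, which happens for $k=2$. By 2(c),
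$$\langle\lambda,\mu\rangle=\sum_{k>0}k(d_k-d_{-k})>0.$$
This contradicts 5(b) and proves the lemma.

\subhead 7\endsubhead
A {\it regular pair} $(z,e)$ consists of a rational point $z\in\Cal I_M$ and an element $e\in\gr_0\fm$ which is regular nilpotent in $\frak M_z$. This notion does not involve $\gamma$. Let $M_{z,e}$ be the stabilizer of the pair in $M(F)$. Regarding $e$ as a coset of $\fm_{0+}$, we have:

(a) {\it the $M(F)$-conjugates of $\gamma$ which lie in $e$ form exactly one $M_z^+$-orbit.}

Indeed, pass to a finite extension of $F$ over which $M$ is split and $z$ is hyperspecial. By \cite{Ko}, the adjoint quotient map is smooth on the regular set, and its fibres there are single orbits. By Hensel's lemma, the elements of the coset of $e$ having the same invariants as $\gamma$ form exactly one orbit of the first congruence subgroup. That group is pro-unipotent and the Galois group is finite. So the Galois fixed points of the orbit form exactly one $M_z^+$-orbit. They are $M(F)$-conjugate to $\gamma$ because $H^1(F,T_\xi)=0$.

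Let $R$ be the set of $z\in\Cal C$ for which $(z,e_z)$ is a regular pair, and let $Z_z$ be the stabilizer of $z$ in $Z$. From (a) we get:

(b) {\it $z\mapsto(z,e_z)$ induces a bijection from $Z\backslash R$ to the set of $M(F)$-orbits of regular pairs, and $M_{z,e_z}=Z_zM_z^+$.}

The next statement is proved by the computation of \cite{Be}, which we repeat for $M$.

(c) {\it If $z\in R$, then $\dim Z/Z_z=\delta$.}

Let $\fc$ be the Lie algebra of $T_\xi$ and $\fc^\perp$ its orthogonal complement in $\fm$. Let $\fc^b\supset\fc^n$ be the sets of bounded and of topologically nilpotent elements of $\fc$. They are annihilators of each other, and $\dim\fc^b/\fc^n=\rk T_\xi$. The dimension we want is $d=\dim\fc^b/\fc_0$.

The rank of $\ad e_z$ on $\frak M_z$ equals that of $\ad\gamma$ on $\fm$. Hence $\gr\fc$ is the centralizer of $e_z$, and $[\gamma,\fm_0]=\fc^\perp_0$. The semisimple element of an $\frak{sl}_2$-triple for $e_z$ in $\gr_0\fm$ is even and has abelian centralizer. It follows that $\dim\gr_0\fc=\rk M$.

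Let $P',P''$ be the projections of $\fm_0$ to $\fc,\fc^\perp$. Then $P'$ is the annihilator of $\fc_{0+}$ in $\fc$, and
$$\align v(\det(\ad\gamma|\fc^\perp))&=\dim P''/\fc_0^\perp=\dim P'/\fc_0\\&=\dim\fc^n/\fc_{0+}+\dim\fc^b/\fc_0=2d+\rk M-\rk T_\xi.\endalign$$
Thus $d=\delta$, as claimed.

\subhead 8\endsubhead
We now show:

(a) {\it the set of $I\in\tX_\xi$ with $p\pi(I)\notin R$ is contained in a countable union of subvarieties of dimension $<b_\xi$.}

Fix a rational point $z\in\Cal I_M$, a nilpotent orbit in $\gr_0\fm$ with representative $e$, and a $G_z$-orbit $O$ in $\tX$. Up to $M(F)$ there are countably many such data. Let $\rho_0$ be the rank of $\ad e$ on $\gr_0\fm$, and $\rho_1$ its rank on $\frak M_z$. The Springer fibre of $e$ in $\gr_0\fm$ has dimension
$$\beta=\tfrac12(\dim\gr_0\fm-\rho_0-\rk M).$$
Consider the cosets $g\in M(F)/M_z$ such that $\Ad(g^{-1})\gamma$ lies in $\fm_0$ and reduces into the orbit of $e$. By 5(a) they form a set of dimension $\le\delta-\beta$.

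Over this set consider the pairs $(g,I)$ with $I\in gO\cap\tX_\xi$. Suppose that $p\pi(I)=gz$. By Lemma 6 we can apply Lemma 4 at the point $gz$, with $G'=G$, $c=1$, $\tau=\e\gamma$ and $\rho=\rho_1-\rho_0$. So the fibre over $g$ has dimension at most $m+\beta-(\nu_M-\rho_1/2)$ at $I$. The pairs satisfying this bound form an open subset, of dimension at most
$$b_\xi-(\nu_M-\rho_1/2).$$
Unless $e$ is regular in $\frak M_z$ we have $\rho_1<2\nu_M$. This proves (a).

\medpagebreak

Now let $z\in R$ and $e=e_z$. For a $G_z$-orbit $\Cal O$ in $X$ put $Y=\{L'\in\Cal O;p(L')=z\}$. By 5(b), $Y$ depends only on $(z,e)$ and $\Cal O$. It is stable under $G_z^+$ and $M_{z,e}$.

The set $Y$ is open in $\Cal O$. Indeed, the germs $\mu$ in 5(b) fill one closed Weyl chamber of $M_z/M_z^+$. The walls of $G$ cut it into finitely many cones, on each of which $\langle\lambda,\mu\rangle$ is linear in $\mu$. So only finitely many $\mu$ need to be tested. For each of them, summation by parts in 2(c) writes $\langle\lambda,\mu\rangle$ as a constant plus a positive combination of the numbers $\dim(\Fil^a_\lambda\cap\Fil^{a'}_\mu)$. This is upper semicontinuous in $L'$.

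Put
$$\Phi=\{L'\in Y;\xi\in L'\},\qquad\tP=\pi^{-1}(\Phi)\cap\tX_\xi.$$
Let $z$ run over representatives of $Z\backslash R$, and let $\Cal O$ vary. As $p$ is equivariant, the morphisms
$$Z\times^{Z_z}\tP\to\tX_\xi\tag b$$
are injective and have disjoint images. By (a), a very general point of any component of $\tX_\xi$ lies in one of these images, and only countably many of the $\tP$ are nonempty. Hence the $b_\xi$-dimensional components of the sources correspond bijectively to the components of $\tX_\xi$. With 7(c) this gives:

(c) {\it $Z\backslash[\tX_\xi]$ is the disjoint union, over $(z,\Cal O)$, of the sets of $Z_z$-orbits of $m$-dimensional components of $\tP$.}

\proclaim{Proposition 9} For fixed $\sigma_1$, the set $Z\backslash[\tX_{\sigma_1+\e\gamma}]$ is independent of $\gamma$, up to a canonical bijection.
\endproclaim

Fix a regular pair $(z,e)$ and an orbit $\Cal O$. By 7(a) we may conjugate $\gamma$ into $e$. Regard the elements $x$ of $L'/\e L'$ as cosets, and define
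$$\Phi'=\{(L',x);L'\in Y,\ x\in L'/\e L',\ \xi\in x+\fg_{1+}\}.$$
Let $\tP'$ be the variety of triples $(L',x,\frak b')$, where $(L',x)\in\Phi'$ and $\frak b'$ is a Borel subalgebra of $L'/\e L'$ containing $x$. The class of $\xi$ modulo $\fg_{1+}$ depends only on $\sigma_1$ and $e$. So $\Phi'$ and $\tP'$ do not depend on $\gamma$, and $M_{z,e}$ acts on them.

For $s>0$ put
$$\fk_s=\{\zeta\in\fg_s;[\xi,\zeta]\in\fg_{s+1}\}=\fm_s\oplus\bigoplus_r\fg^r_{s+1-r}.$$
The second equality follows from 4(a). We have $[\fk_s,\fk_{s'}]\subset\fk_{s+s'}$. Let $s_1<s_2<\dots$ be the positive numbers $s$ with $\gr_s\fg\ne0$; by 4(a) these are also the jumps of $\fk_s$. Put $K_j=\exp\fk_{s_j}$ and $K=K_1$. Then $M_z^+\subset K\subset G_z^+$, each $K_j$ is normal in $K$, and $K$ acts on $\Phi'$. For $k\in K$ and $\zeta\in\fk_s$ we have
$$\Ad(k\exp\zeta)\xi\equiv\Ad(k)\xi+[\zeta,\xi]\mod\fg_{(s+1)+}.\tag a$$
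We claim:

(b) {\it for $L'\in Y$ and $s>0$, the map $\ad\xi:\fk_s\to\gr_{s+1}\fg/\gr_{s+1}(\e L')$ is surjective.}

The image of $\fk_s$ in $\gr_{s+1}\fg$ is $[\e e,\gr_s\fm]\oplus\bigoplus_r\gr_{s+1}\fg^r$. The annihilator of $\e L'$ is $L'$. So a nonzero linear form vanishing on this image and on $\gr_{s+1}(\e L')$ is given by the symbol of some $\eta\in L'$ with $v_z(\eta)=-s-1$. This symbol lies in $\frak M_z$ and commutes with $e$, which Lemma 6 forbids. Hence (b) holds.

Now put
$$\Cal W_j=\{(L',x,k)\in\Phi'\times K/K_j;\ \Ad(k)\xi\in x+\fg_{s_j+1}\}.$$
Then $\Cal W_1=\Phi'$. By (a) and (b), each $\Cal W_{j+1}\to\Cal W_j$ is an affine bundle. For large $j$ the condition defining $\Cal W_j$ reads $\Ad(k)\xi\in x$. In that case $(L',x,k)\mapsto(k,\Ad(k^{-1})L')$ is an isomorphism $\Cal W_j\to K/K_j\times\Phi$. We obtain a tower, and by base change a second one:
$$K/K_j\times\Phi\to\Phi',\qquad K/K_j\times\tP\to\tP'.\tag c$$
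Their rank is $\dim K/K_j-n$, where $n=\dim\fg_{1+}/(\fg_{1+}\cap\e L')$ depends only on $z$ and $\Cal O$.

Thus the $m$-dimensional components of $\tP$ correspond to the $(m+n)$-dimensional components of $\tP'$. This correspondence is $Z_z$-equivariant. As $M_z^+$ is connected, 7(b) shows that $Z_z$ and $M_{z,e}$ have the same orbits on $[\tP']$.

By 8(c) and 7(b), $Z\backslash[\tX_\xi]$ is therefore the disjoint union of the sets of $M_{z,e}$-orbits of $(m+n)$-dimensional components of $\tP'$. The union is taken over all $\Cal O$ and over the regular pairs up to $M(F)$. This description does not involve $\gamma$, and the proposition follows.

\subhead 10\endsubhead
We prove Theorem B. Take $\sigma_1=\sigma+\e h_1$. The vector $h_1$ is Galois invariant, so it lies in the Lie algebra of the maximal split subtorus of $T_\xi$. The possible choices of $S$ are conjugate under the centralizer of $\sigma$, so we may assume that $S$ contains this subtorus. Then $S$ is a maximal split torus of $M$, and its centralizer in $M$ is the maximal torus $T_0$.

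Choose $h'\in X_*(S)\otimes\CC$ on which no root of $(M,T_0)$ vanishes. Put
$$\xi'=\sigma+\e h_1+\e^2h'.$$
This element has centralizer $T_0$. By Proposition 9, $Z\backslash[\tX_\xi]$ is in bijection with $T_0(F)\backslash[\tX_{\xi'}]$.

After conjugating $H$ to a standard Levi subgroup, Lemma 3 identifies $[\tX_{\xi'}]$ equivariantly with $(W_H\backslash W)\times[\tX^H_{\xi'}]$. Finally, $\xi'-\sigma$ is bounded and central in $\text{Lie}\,H$, so that $\tX^H_{\xi'}=\tX^H_\sigma$. Theorem B follows.

When $\sigma=0$ we can take $H=T$, and we recover the count of \cite{T2}, \cite{Y}:

(a) {\it if all root valuations are $\ge1$, then $Z$ has $|W|$ orbits on $[\tX_\xi]$.}

\subhead 11\endsubhead
Here we prove Theorem A for elliptic $\xi$. In this case $h_1=0$. Hence $\sigma_1=0$, $M=G$, $\xi=\e\gamma$ and $m=\nu$. The group $Z^0$ is pro-unipotent, and $\Cal I_{T_\xi}$ is a single point $z_0$, fixed by $Z$.

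No nontrivial semisimple element of the adjoint group fixes a regular nilpotent element. So in a regular pair $(z,e)$ the grading of $\frak G_z$ is trivial, that is, $z$ is a special vertex. By 7(b), $Z\backslash R$ is in bijection with the set of $G(F)$-orbits of special vertices, which has $|Z_G|$ elements.

Let $z\in R$. Let $B_z\subset G_z$ be the Iwahori subgroup given by the unique Borel subalgebra containing $e_z$. The centralizer of $e_z$ in $G_z/G_z^+$ is the product of $Z_G$ and a unipotent group, and it lies in the corresponding Borel subgroup. Hence

(a) $Z_G\subset Z_z\subset B_z\cap Z^0Z_G$.

Choose an apartment containing $z$ and $z_0$. Since $v_{z_0}(\gamma)>0=v_z(\gamma)$, it follows from 2(d) that $z_0$ lies in the open chamber at $z$ determined by $B_z$. After conjugating by the adjoint group over $F$, we may assume that this is the apartment of $T$, that $z$ is its origin, and that $z_0$ is strictly dominant for $B$.

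The box defined by $-1<\alpha<0$, for all simple roots $\alpha$, contains $|W|/|Z_G|$ alcoves. For such an alcove $a$ let $I_a\in\tX$ be its Iwahori subalgebra, and put
$$\Delta_{z,a}=B_zI_a\cap\tX_\xi.$$
Since $a$ is antidominant, $B_zI_a=U(A)I_a$. The scalar product of a dominant and an antidominant vector is $\le0$. So 5(b) gives

(b) $p\pi=z$ on $\Delta_{z,a}$.

Next we show:

(c) {\it $\Delta_{z,a}$ is isomorphic to $\CC^\nu$.}

For this proof only, use the Moy--Prasad filtration in which $\e^n\fg_\alpha$ has degree $n+\kappa\,\text{ht}(\alpha)$, where $\kappa>0$ is small. Let $G_s$ $(s>0)$ be the corresponding subgroups of $B_z$. The symbol of $\xi$ is $\e e_1$, of degree $1+\kappa$, where $e_1$ is a sum of nonzero root vectors for all the simple roots. It lies in $I_a$ by the choice of $a$.

In degrees $>1+\kappa$, the space $\gr\fg/\gr I_a$ is spanned by the $\e^n\fg_\alpha$ with $\alpha>0$, $n\ge1$ and $n+\alpha<0$ on $a$. Such roots have height $\ge2$. For $k\ge2$, $\ad e_1$ maps the part of $\fg$ of height $k-1$ onto the part of height $k$. Hence
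$$\ad(\e e_1):\gr_s\fg/\gr_sI_a\to\gr_{s+1+\kappa}\fg/\gr_{s+1+\kappa}I_a$$
is surjective for all $s>0$.

Let $\Delta^s\subset G_s\backslash B_zI_a$ be defined by the condition $\xi\in I+\fg_{s+1+\kappa}$. It is a point for small $s$, and it is $\Delta_{z,a}$ for large $s$. The space $\gr I$ is the same for all $I$ in the orbit. So, as in \cite{GKM}, the passage across a jump $s$ is a torsor under the kernel of the displayed map. Thus $\Delta_{z,a}$ is an affine space.

Its dimension is the number of pairs $(\alpha,n)$ with $\alpha>0$, $n\ge0$ and $n+\alpha<0$ on $a$, minus the number of those with $n\ge1$. This difference is $\nu$, and (c) is proved.

By (a), $Z_z$ preserves $\Delta_{z,a}$. We show:

(d) {\it $Z^0\Delta_{z,a}$ is locally closed in $\tX_\xi$ and is isomorphic to $\CC^{b_\xi}$.}

Let $P=G_{z_0}$. The value of any affine root at $z$ lies between its values at $z_0$ and on $a$. So the stabilizer of $I_a$ in $P$ fixes $z$, and there is an equivariant morphism $q:PI_a\to Pz$. We have $U(A)\subset P\cap G_z\subset B_z$. Hence $q^{-1}(z)=B_zI_a$.

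As $Z^0\subset P$, it follows that $Z^0\Delta_{z,a}=q^{-1}(Z^0z)\cap\tX_\xi$. This set is locally closed, and it is the homogeneous bundle over $Z^0z$ with fibre $\Delta_{z,a}$. The group $Z^0$ is commutative and pro-unipotent. So $Z^0z$ is an affine space, of dimension $\delta$ by 7(c), and $Z^0\to Z^0z$ has a section. Now (d) follows from (c).

Let $z$ run over representatives of $Z\backslash R$, and $a$ over the alcoves of the box at $z$. This gives $|W|$ varieties $Z^0\Delta_{z,a}$, which we call $\tO_w$ $(w\in W)$. A point of $\Delta_{z,a}$ determines $z$, by (b). It then determines $a$, by the Bruhat decomposition relative to $B_z$. Together with (a), this shows that the translates $t\tO_w$ $(t\in\Lambda_\xi)$ are pairwise disjoint.

By (d), their closures are distinct components of $\tX_\xi$. They fill $|W|$ orbits of $Z$. By 10(a) there are no other components.

\subhead 12\endsubhead
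We finish the proof of Theorem A. In this section $H$ denotes the centralizer of the maximal split subtorus of $T_\xi$. We may assume that it is a standard Levi subgroup. Let $H'$ be its derived group, which is simply connected, and let $C$ be its connected centre.

The projection $\xi'$ of $\xi$ to $(\text{Lie}\,H')(F)$ is elliptic, with root valuations $\ge1$. The difference $\xi-\xi'$ is central and bounded. So the part of $\tX^H_\xi$ in the neutral component of $\tX^H$ is $\tX^{H'}_{\xi'}$, and Section 11 provides $|W_H|$ affine spaces in it.

Put $Z'=Z\cap H'(F)$. The map $Z\to(H/H')(F)$ is surjective, by the vanishing of $H^1$ for tori. Hence $Z$ permutes the connected components of $\tX^H$ transitively. The stabilizer of the neutral one is $Z'C(A)$, and $C(A)$ acts trivially. Since $Z_GC=Z_{H'}C$ is the centre of $H$, we have
$$Z^0Z_G=Z'{}^0Z_{H'}C(A).$$
Therefore the $\Lambda_\xi$-translates of our $|W_H|$ affine spaces are pairwise disjoint, and their closures are the components of $\tX^H_\xi$.

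Take the inverse images of these $|W_H|$ affine spaces in each of the $|W_H\backslash W|$ subsets of Lemma 3. We obtain $|W|$ locally closed, $Z^0$-stable subvarieties $\tO_w$. Each is a tower over an affine space, and so is isomorphic to $\CC^{b_\xi}$. By Lemma 3 their translates are pairwise disjoint, and the closures of the translates are the components of $\tX_\xi$. Theorem A follows.

If $\xi$ is split, then $H=T$ and the translates cover $\tX_\xi$. In this case $\tO$ is the part of $\tX_\xi$ lying over the $U(F)$-orbit of $A\otimes\fg$, which is the domain of \cite{L2}, \cite{BH}.

\subhead 13\endsubhead
By \cite{L1}, the affine Weyl group, and hence $W$, acts on the vector space $\CC[\tX_\xi]$ with basis $[\tX_\xi]$. This action commutes with $Z$. In the setting of Section 5 we have:

(a) {\it the $W$-module of coinvariants $\CC[\tX_\xi]_Z$ is independent of $\gamma$, up to isomorphism.}

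Let $V$ be a variety with a $G$-bundle and a nilpotent section of its adjoint bundle. Let $\tilde V\to V$ be the pull-back of the Springer resolution. By proper base change, $W$ acts on the Borel--Moore homology of $\tilde V$. This action is compatible with closed and open embeddings in $V$ and with smooth pull-back. For $V=\pi(\tX_\xi)$ it gives, in top degree, the action above.

Filter $\CC[\tX_\xi]$ by the dimension of the image of a component under $\pi$. The filtration is stable under $W$ and $Z$, and each of its terms is spanned by basis vectors. The associated graded module is a direct sum over the images $V_0$ of the components. The summand for $V_0$ can be computed over any sufficiently small dense open subset of $V_0$.

The injective morphisms $Z\times^{Z_z}\Phi\to X$ are birational on each irreducible subvariety. So, by Section 8, the semisimple $W$-module $\CC[\tX_\xi]_Z$ is isomorphic to the direct sum over $(z,\Cal O)$ of the modules $H^{BM}_{2m}(\tP)_{Z_z}$. The towers 9(c) respect the bundles and their nilpotent sections. They identify these modules with the modules $H^{BM}_{2(m+n)}(\tP')_{M_{z,e}}$, which do not involve $\gamma$. This proves (a).

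For an element of a Levi subalgebra, the module of coinvariants is induced from the corresponding module for the Levi subgroup \cite{Y, \S4}. We apply this to the element $\xi'$ of Section 10 and use (a). In the notation of Theorem B, this gives for every $\xi$ an isomorphism of $W$-modules
$$\CC[\tX_\xi]_Z\cong\operatorname{Ind}_{W_H}^W\CC[\tX^H_\sigma]_{T_0(F)}.$$
For $\sigma=0$ this is the regular representation, as found in \cite{Y}.

\widestnumber\key{BBMY}
\Refs
\ref\key{Be}\by R. Bezrukavnikov\paper The dimension of the fixed point set on affine flag manifolds\jour Math. Res. Lett.\vol3\yr1996\pages185--189\endref
\ref\key{BBMY}\by R. Bezrukavnikov, P. Boixeda Alvarez, M. McBreen and Z. Yun\paper Non-abelian Hodge moduli spaces and homogeneous affine Springer fibers\jour arXiv:2209.14810\endref
\ref\key{BA}\by P. Boixeda Alvarez\paper Fixed points and components of equivalued affine Springer fibers\jour arXiv:1910.04780\endref
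\ref\key{BH}\by P. Boixeda Alvarez and D. K. Hoang\paper Affine Springer fibers and Slodowy varieties\jour arXiv:2611.15962\endref
\ref\key{GKM}\by M. Goresky, R. Kottwitz and R. MacPherson\paper Purity of equivalued affine Springer fibers\jour Represent. Theory\vol10\yr2006\pages130--146\endref
\ref\key{KP}\by T. Kaletha and G. Prasad\book Bruhat--Tits theory: a new approach\publ Cambridge Univ. Press\yr2023\endref
\ref\key{KL}\by D. Kazhdan and G. Lusztig\paper Fixed point varieties on affine flag manifolds (with an appendix by J. Bernstein and D. Kazhdan)\jour Israel J. Math.\vol62\yr1988\pages129--168\endref
\ref\key{Ke}\by G. Kempf\paper Instability in invariant theory\jour Ann. of Math.\vol108\yr1978\pages299--316\endref
\ref\key{KT}\by O. Kivinen and C.-C. Tsai\paper Shalika germs for tamely ramified elements in $GL_n$\jour arXiv:2209.02509\endref
\ref\key{Ko}\by B. Kostant\paper Lie group representations on polynomial rings\jour Amer. J. Math.\vol85\yr1963\pages327--404\endref
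\ref\key{L1}\by G. Lusztig\paper Affine Weyl groups and conjugacy classes in Weyl groups\jour Transform. Groups\vol1\yr1996\pages83--97\endref
\ref\key{L2}\by G. Lusztig\paper Remarks on affine Springer fibres\jour Bull. Inst. Math. Acad. Sinica (N.S.)\vol15\yr2020\pages1--7\endref
\ref\key{T1}\by C.-C. Tsai\paper Inductive structure of Shalika germs and affine Springer fibers\jour arXiv:1512.00445\endref
\ref\key{T2}\by C.-C. Tsai\paper Components of affine Springer fibers\jour arXiv:1609.05176\endref
\ref\key{Y}\by Z. Yun\paper Perverse filtration on the cohomology of affine Springer fibers\jour arXiv:2606.01507\endref
\endRefs
\enddocument
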